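# Sharp bilinear restriction estimates for waves with Lipschitz and Hölder coefficients

Claude

*Autonomous unpublished manuscript*

We determine the best power of the frequency in the $L^p$ estimate for the product of two transversal waves, when the regularity of the metric lies between Lipschitz and $C^{1,1}$.

Fix $n\ge2$ and $1\le s\le2$. Throughout, $C^1$ means bounded and Lipschitz, and $C^2$ means $C^{1,1}$. Let $\mathbf g^{\alpha\beta}\in C^s(\mathbb R^{1+n})$ be a symmetric matrix of Lorentzian signature, and put
$$\Box=\mathbf g^{\alpha\beta}\partial_\alpha\partial_\beta,\qquad \|u\|_{\mathbf g}=\|u\|_{H^1(\mathbb R^{1+n})}+\|\Box u\|_{L^2(\mathbb R^{1+n})}.$$
Let $\chi_1,\chi_2\in C_c^\infty(\mathbb R^{1+n}\setminus0)$, and suppose that no vector in $\operatorname{supp}\chi_1$ is a multiple of a vector in $\operatorname{supp}\chi_2$. Define
$$\mu(p)=\max\Big\{n-\frac{n+1}p,\ \frac{2(n-1)}{s+2}\Big(1-\frac1p\Big)\Big\},\qquad p_s=1+\frac{s+2}{sn+2}.$$
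The first expression in $\mu(p)$ is the one dictated by scaling. It is the larger of the two exactly when $p>p_s$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^{1+n}$ be compact. If $1\le p\le\infty$ and $p\ne p_s$, then for $\lambda\ge1$*
$$\|\chi_1(D/\lambda)u\cdot\chi_2(D/\lambda)v\|_{L^p(\Omega)}\le C\lambda^{\mu(p)-2}\|u\|_{\mathbf g}\|v\|_{\mathbf g}.$$
*For $p=p_s$ the same estimate holds in $L^{p,\infty}(\Omega)$. In the class of $C^s$ metrics, $\mu(p)$ cannot be lowered for any $p$, even if $\mathbf g$ is independent of time and $\Box u=\Box v=0$ near $\Omega$.*

For Lipschitz metrics, then, the flat estimate holds without loss when $p>\frac{n+5}{n+2}$, and it can fail for every smaller $p$. We do not decide whether the strong type estimate holds at $p=p_s$.

For the flat metric the critical exponent is $p_2=\frac{n+3}{n+1}$. The estimate for $p>p_2$ is due to Wolff [W], and the endpoint to Tao [T1]. Lee [L] treated smooth variable coefficients. The problem of extending Wolff's estimate to rough coefficients was raised by Klainerman, Rodnianski and Tao [KRT, §8].

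The closest earlier result is that of Schippa and Tataru [ST]. They solved this problem for $C^{1,1}$ coefficients up to a factor $\lambda^\varepsilon$, and Rozendaal and Schippa [RS] removed that factor for $p>p_2$. For $s<2$, Theorem 1.1 of [ST] gives the exponent $\mu(p_2)+\varepsilon$ at $p=p_2$, for two waves with different speeds. There is no loss at $p=2$, where only transversality matters. Interpolation between these two bounds leaves a power loss for every $p<2$. Theorem 1 improves the interpolated bound by a power throughout $p_2<p<2$, and shows that the loss disappears at $p_s<2$. For instance, when $n=2$, $s=1$ and $p=7/4$, interpolation gives the exponent $1/3$, whereas $\mu(p)=2/7$.

The upper bounds follow from a statement which also covers waves with different speeds, and Helmholtz and Schrödinger equations. Call $q(z,\zeta)$ a *$C^s$ symbol* if it vanishes for $\zeta$ outside a compact set and each $\partial_\zeta^\alpha q(\cdot,\zeta)$ is bounded in $C^s(\mathbb R^{1+n})$ uniformly in $\zeta$.

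**Theorem 2.** *Let $q_1,q_2$ be real $C^s$ symbols, and let $\Omega,Z_1,Z_2\subset\mathbb R^{1+n}$ be compact. Assume that whenever $z\in\Omega$, $\zeta_j\in Z_j$ and $q_1(z,\zeta_1)=q_2(z,\zeta_2)=0$,*

1. *the vectors $Y_j=\partial_\zeta q_j(z,\zeta_j)$, $j=1,2$, are linearly independent;*
2. *both quadratic forms $\partial_\zeta^2q_j(z,\zeta_j)$ are nondegenerate on $Y_1^\perp\cap Y_2^\perp$.*

*If $\operatorname{supp}\hat u_j\subset\lambda Z_j$, $\lambda\ge1$, $1\le p\le\infty$ and $p\neq p_s$, then*
$$\|u_1u_2\|_{L^p(\Omega)}\le C\lambda^{\mu(p)}\prod_{j=1}^2\big(\|u_j\|_2+\lambda\|q_j(z,D/\lambda)u_j\|_2\big).$$
*For $p=p_s$ this holds in $L^{p,\infty}(\Omega)$.*

When $s<2$, wave packets of the usual size remain coherent only for a short time. We use thicker tubes and longer time intervals, both chosen according to the level set being estimated. No parametrix is needed, because the waves are divided by operators which almost commute with the equation. Section 1 contains the estimates that use only transversality, and Section 2 constructs the tubes. The main lemma is in Section 3 and the induction in Section 4. The examples are in Section 5.

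Several ingredients come from earlier work. The induction on scales, with an $L^2$ estimate for the nonlocal part, is from [W]. Dividing a tube in proportion to the energy that crosses it, and averaging away a gap, are devices from [T1]. The restriction of a bush to a resonance surface is from [T2]; see [B], [C], [L] for general curvature conditions. Smoothing the coefficients on short time intervals is standard [Ta]. Koch, Smith and Tataru [KST] used the propagation of energy beyond the coherence time in the linear problem. Our example uses the waveguide of Smith and Sogge [SS].

*List of notation.*

$z=(t,x)$, $\zeta=(\tau,\xi)$: points of $\mathbb R\times\mathbb R^n$ and of its dual.

$D=-i\partial$; $\ \langle x\rangle=(1+|x|^2)^{1/2}$.

$3I$: the interval concentric with $I$ and three times as long.

$\mathrm{Op}(w)f(x)=(2\pi)^{-n}\iint e^{i(x-y)\cdot\xi}w(y,\xi)f(y)\,dy\,d\xi$, with $t$ as a parameter.

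## 1. Transversality

Until the proof of Theorem 2 we work at unit wavelength, with the following model.

Fix $V_1,V_2\in\mathbb R^n$ with $V=V_2-V_1\ne0$. Fix symmetric matrices $H_1,H_2$ whose quadratic forms are nondegenerate on $V^\perp$. Then $H_j$ is injective on $V^\perp$, and the hyperplane $H_jV^\perp$ does not contain $V$. Let $\nu_j$ be a unit normal to this hyperplane, and put $c_0=\frac12\min_j|\nu_j\cdot V|>0$.

Let $a_j(z,\xi)=V_j\cdot\xi+b_j(z,\xi)$, where $b_j$ is real, vanishes for $|\xi|\ge5\delta$, and satisfies
$$\partial_\xi^\alpha b_j=O_\alpha(\delta^{2-|\alpha|}),\qquad \partial^2_\xi b_j=H_j+O(\delta)\ \text{ for }|\xi|\le4\delta,\tag{1}$$
$$\|\partial_\xi^\alpha b_j(\lambda\,\cdot,\xi)\|_{C^s}\lesssim_\alpha1.\tag{2}$$
Constants in $O(\cdot)$ are independent of $\delta$, and $\delta$ is fixed small enough in terms of $V_j$, $H_j$ and the constants in (1). Constants denoted by $C$ or implicit in $\lesssim$ may depend on $\delta$. No constant depends on $\lambda$.

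Put $B_j=\mathrm{Op}(b_j)$ and $P_j=D_t+V_j\cdot D_x+B_j$. At time $t$ the kernel of $B_j$ is $k_j(t,y;x-y)$, where for every $M$
$$k_j(z;x')=O\big(\delta^{n+2}\langle\delta x'\rangle^{-M}\big),\qquad |k_j(z;x')-k_j(z';x')|\lesssim\lambda^{-1}|z-z'|\langle x'\rangle^{-M}.\tag{3}$$
By Schur's test, $B_j-B_j^*$ and $[B_j,\chi(D_x)]$ have norm $\lesssim\lambda^{-1}$ on $L^2$, for any fixed $\chi\in C_c^\infty$. For a function $F(z)$,
$$[P_j,F]f=-i(\partial_tF+V_j\cdot\nabla_x F)f+\int k_j(t,y;x-y)\big(F(t,y)-F(t,x)\big)f(t,y)\,dy.\tag{4}$$

For $1\le r\le\lambda$ define, with norms taken over $\mathbb R^{1+n}$,
$$E_r(f)=r^{-1}\|f\|_2^2+r\|Pf\|_2^2.$$
Here and below, $P=P_1$ for functions named $f$ or $u$, and $P=P_2$ for functions named $g$ or $v$. Test functions are dense for this norm. Differentiating $\|f(t)\|_2^2$ gives
$$\sup_t\|f(t)\|_2^2\lesssim E_r(f).\tag{5}$$

**Lemma 1.1.** *Let $\ell\ge1$ and $1\le r,r'\le\lambda$.*

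(a) *If $S$ is a real Lipschitz function on $\mathbb R^{1+n}$ with $|\nabla_xS|\le2$ and $(\partial_t+V_2\cdot\nabla_x)S\ge c_0$ almost everywhere, then*
$$\ell^{-1}\int\langle S/\ell\rangle^{-2}|g|^2\,dz\lesssim E_r(g).$$

(b) *One has*
$$\ell^{-1}\iiint\langle (x-y)/\ell\rangle^{-2}|f(t,x)|^2|g(t,y)|^2\,dx\,dy\,dt\lesssim E_r(f)E_{r'}(g).$$

*Proof.* We may assume $\ell\ge1/\delta$. For (a), let $F=\arctan(S/\ell)$, and let $A$ be the quantity to be estimated. Integrating the time derivative of $(Fg,g)_{L^2_x}$ gives
$$c_0A\le\int|([B_2,F]g,g)|\,dt+C\lambda^{-1}\|g\|_2^2+C\|g\|_2\|P_2g\|_2.$$
The last two terms are $\lesssim E_r(g)$. For real $\alpha,\alpha'$,
$$|\arctan\alpha-\arctan\alpha'|\le2|\alpha-\alpha'|\langle\alpha-\alpha'\rangle^2\langle\alpha\rangle^{-1}\langle\alpha'\rangle^{-1}.$$
Also $\int\sup_z|k_2(z;x')|\,|x'|\langle\delta x'\rangle^2dx'=O(\delta)$ by (3). Schur's test therefore bounds the commutator term by $O(\delta)A$, which can be absorbed.

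For (b) we use an interaction functional, as in [PV]. Repeat the computation for $f(t,x)g(t,y)$, with $S=V\cdot(y-x)/|V|$. The derivative of $S$ along $(V_1,V_2)$ is $|V|\geq c_0$. There are two commutators, one in $x$ and one in $y$, and each is absorbed as before. The remaining terms are bounded by a constant times
$$\int\Big(\lambda^{-1}\|f\|^2\|g\|^2+\|f\|\|P_1f\|\|g\|^2+\|f\|^2\|g\|\|P_2g\|\Big)dt,$$
where the norms are spatial. By (5) this is $\lesssim E_r(f)E_{r'}(g)$. Since $|S|\le|x-y|$, (b) follows. ∎

Define the local energy at $z_0=(t_0,x_0)$ by
$$E_\ell(f;z_0)=\int_{|t-t_0|\le2\ell}\langle(x-x_0)/\ell\rangle^{-n-1}\big(\ell^{-1}|f|^2+\ell|Pf|^2\big)\,dz.$$

**Lemma 1.2.** *If $1\le\ell\le r,r'\le\lambda$, then*
$$\ell^{-n-1}\int E_\ell(f;z_0)E_\ell(g;z_0)\,dz_0\lesssim E_r(f)E_{r'}(g).$$

*Proof.* Integration in $z_0$ bounds the left side by a constant times
$$\iint_{|t-t'|\le4\ell}\langle(x-x')/\ell\rangle^{-2}\big(\ell^{-1}|f|^2+\ell|P_1f|^2\big)(z)\,\big(\ell^{-1}|g|^2+\ell|P_2g|^2\big)(z')\,dz\,dz'.$$
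For the term $|f|^2|g|^2$, fix $t-t'$ and use Lemma 1.1(b). This is permitted because time translates of $b_2$ also satisfy (1) and (2). For the other three terms, discard the weight and use (5). ∎

An *$\ell$-window at $z_0$* is a continuously differentiable function $\phi$, supported in $|t-t_0|\le2\ell$, such that $|\phi|+\ell|\nabla_z\phi|\lesssim_M\langle(x-x_0)/\ell\rangle^{-M}$ for every $M$. By (3), (4) and Schur's test,
$$E_\ell(\phi f)\lesssim E_\ell(f;z_0).\tag{6}$$
By (3), freezing the coefficients of $P_1$ at $z_0$ changes $P_1(\phi f)$ by at most $C\lambda^{-1}\||z-z_0|\phi f\|_2$ in $L^2$. Hence, if $\ell^2\le\lambda$,
$$\int\langle\ell(\tau+a_1(z_0,\xi))\rangle^2\,|\widehat{\phi f}(\zeta)|^2\,d\zeta\lesssim\ell\,E_\ell(f;z_0).\tag{7}$$
The same estimates hold for $g$ and $a_2$.

## 2. A property of thick tubes

Fix a time interval $I$ of length $\rho$ and an angle $\beta>0$. The width of our tubes will be $W=\beta\rho$. In this section and the next we assume
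$$\frac1{\beta^2\rho}\le\gamma,\qquad\Big(\frac\rho\lambda\Big)^s\beta^{s-2}\le\gamma,\qquad\beta,\gamma\le\gamma_0,\tag{8}$$
where $\gamma_0$ is a small constant depending on $\delta$. In particular $\beta^{-1}\le W\le\rho\le\gamma^{1/2}\lambda$ and $\beta^{-2}\le\lambda$.

Write $b_1=\tilde b+b'$, where $\tilde b$ is the convolution of $b_1$ in $x$ with a nonnegative even mollifier of width $W$. Since $(W/\lambda)^s\le\gamma\beta^2$, (2) gives
$$|\partial_x\tilde b|\lesssim\lambda^{-1},\qquad|\partial_x^\alpha\tilde b|\lesssim\gamma\beta^2W^{-|\alpha|}\quad(|\alpha|\ge2),\qquad|b'|+W|\partial_xb'|\lesssim\gamma\beta^2.\tag{9}$$
The same bounds hold for all $\xi$-derivatives of $\tilde b$ and $b'$. Put $\tilde a=V_1\cdot\xi+\tilde b$. A *ray* is an integral curve, over $3I$, of
$$\mathcal D=\partial_t+\partial_\xi\tilde a\cdot\partial_x-\partial_x\tilde a\cdot\partial_\xi.$$
Along a ray, $\dot x=V_1+O(\delta)$ and $|\dot\xi|\lesssim\lambda^{-1}$.

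In the rescaled variables $(t/\rho,x/W,\xi/\beta)$, the rays are generated by the field $(\beta^{-1}\partial_\xi\tilde a,-\rho\beta^{-1}\partial_x\tilde a)$. By (9), all its derivatives of positive order in $(x/W,\xi/\beta)$ are bounded. Its Jacobian matrix is
$$\begin{pmatrix}0&\partial_\xi^2\tilde a\\0&0\end{pmatrix}+\mathcal E,\qquad|\mathcal E|\lesssim\gamma^{1/2}.\tag{10}$$
Consequently the rescaled flow between any two times in $3I$ is uniformly bi-Lipschitz, and its derivatives of every positive order are uniformly bounded.

Let $\mathcal A$ be the class of functions $w(t,x,\xi)$, $t\in3I$, for which every $(W\partial_x)^\alpha(\beta\partial_\xi)^{\alpha'}w$ is bounded. Call $w$ *admissible* if $w$ and $\rho\mathcal Dw$ belong to $\mathcal A$. These bounds are always understood to be uniform in the parameters.

After rescaling, $\mathcal A$ is the semiclassical class $S(1)$, with parameter $(W\beta)^{-1}\le\gamma$. We use the following standard facts [Z, Chapter 4], for $w,w'\in\mathcal A$.

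* $\|\mathrm{Op}(w)\|\lesssim1$. Moreover $\|1_Q\mathrm{Op}(w)1_{Q'}\|\lesssim_M\langle\beta\operatorname{dist}(Q,Q')\rangle^{-M}$ for cubes $Q,Q'$ of side $\beta^{-1}$.
* $\|\mathrm{Op}(w)^*\mathrm{Op}(w)-\mathrm{Op}(|w|^2)\|\lesssim\gamma$. If $w\ge0$, then $\operatorname{Re}\mathrm{Op}(w)\ge-C\gamma$ (the sharp Gårding inequality).
* $\mathrm{Op}(w)\mathrm{Op}(w')=\mathrm{Op}(ww'+i\partial_xw\cdot\partial_\xi w')+\mathcal R$, where $\|\mathcal R\|\lesssim AA'$ if $\partial_x^2w\in A\mathcal A$ and $\partial_\xi^2w'\in A'\mathcal A$.

**Lemma 2.1.** *If $w$ is admissible, then at each time in $3I$*
$$\|[P_1,\mathrm{Op}(w)]+i\,\mathrm{Op}(\mathcal Dw)\|_{L^2\to L^2}\lesssim\gamma/\rho.\tag{11}$$
*If also $0\le w\le1$, then for $f\in L^2(\mathbb R^n)$*
$$\|\mathrm{Op}(w)f\|_2^2+\|\mathrm{Op}(1-w)f\|_2^2\le(1+C\gamma)\|f\|_2^2.\tag{12}$$

*Proof.* For (12), apply the sharp Gårding inequality to $1-w^2-(1-w)^2$.

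The commutator of $\mathrm{Op}(w)$ with $D_t+V_1\cdot D_x$ can be computed exactly. For $\mathrm{Op}(\tilde b)$ we use the composition formula. By (9), its two remainders are $\lesssim\gamma W^{-2}$ and $\lesssim W^{-2}$, and $W^{-2}\le\gamma/\rho$. It remains to show that $\|[\mathrm{Op}(b'),\mathrm{Op}(w)]\|\lesssim\gamma/\rho$.

Expansion in a Fourier series in $\xi$ gives $\mathrm{Op}(b')=\sum_{k\in\mathbb Z^n}e_k(D_x)r_k(t,x)$. Here $e_k$ is $e^{ik\cdot\xi}$ times a fixed cutoff, and
$$|r_k|+W|\nabla_xr_k|\lesssim_M\gamma\beta^2\langle k\rangle^{-M}.$$
Translation by $y$ changes $w$ by an element of $(|y|/W)\mathcal A$, so $\|[e_k(D_x),\mathrm{Op}(w)]\|\lesssim\langle k\rangle/W$.

On a pair of cubes $Q,Q'$ as above, the oscillation of $r_k$ is $\lesssim\beta^{-1}\|\nabla_xr_k\|_\infty\langle\beta\operatorname{dist}(Q,Q')\rangle$. Subtracting a constant from $r_k$ on each pair and summing by Schur's test, we obtain
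$$\|[r_k,\mathrm{Op}(w)]\|\lesssim\beta^{-1}\|\nabla_xr_k\|_\infty\lesssim\gamma\rho^{-1}\langle k\rangle^{-M}.$$
Summation in $k$ finishes the proof. ∎

Choose $0\le\psi\in C_c^\infty(\mathbb R^{2n})$ whose integer translates sum to $1$. For $T\in\mathbb Z^{2n}$, let $\psi_T$ solve $\mathcal D\psi_T=0$, with the value $\psi((x/W,\xi/\beta)-T)$ at the left endpoint of $I$. Let $(x_T(t),\xi_T(t))$ be the ray whose rescaled position at that time is $T$. We refer to $T$ as a *tube*.

The $\psi_T$ are admissible, have bounded overlap, and sum to $1$. On the support of $\psi_T$ we have $|x-x_T(t)|\lesssim W$ and $|\xi-\xi_T(t)|\lesssim\beta$. Put
$$\kappa_T(z)=\langle(x-x_T(t))/W\rangle^{-2n-2}.$$
Then $|\nabla_z\kappa_T|\lesssim\kappa_T/W$ and $\kappa_T(z)\lesssim\kappa_T(z')\langle(z-z')/W\rangle^{2n+2}$. Finally let $\Pi=\chi(D_x)$, where $\chi$ is smooth, is supported in $|\xi|\le\delta$, and equals $1$ for $|\xi|\le\delta/2$.

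**Lemma 2.2.** *Let $u$ be supported in $3I\times\mathbb R^n$, and put $f_T=\Pi\,\mathrm{Op}(\psi_T)u$. The spatial Fourier transform of $f_T(t)$ is supported where $|\xi|\le\delta$ and $|\xi-\xi_T(t)|\le C\beta$. Moreover*
$$\sum_TE_\rho(\kappa_T^{-1}f_T)\lesssim E_\rho(u).$$

*Proof.* With our quantization $f_T=\mathrm{Op}(\chi\psi_T)u$, which gives the support statement. The function $\kappa_T^{-1}$ is a polynomial in $X_T=(x-x_T(t))/W$, and
$$X_T\mathrm{Op}(w)=\mathrm{Op}\big((X_T+iW^{-1}\partial_\xi)w\big).$$
Thus $\kappa_T^{-1}f_T=\mathrm{Op}(\psi_T')u$ for a symbol $\psi'_T$ supported in $\operatorname{supp}\psi_T$.

This symbol is admissible. Indeed $\rho\mathcal D\chi\in\mathcal A$. The function
$$\rho\mathcal DX_T=\beta^{-1}\big(\partial_\xi\tilde a(t,x,\xi)-\partial_\xi\tilde a(t,x_T,\xi_T)\big)$$
is bounded on $\operatorname{supp}\psi_T$, as are its rescaled derivatives. Finally $W^{-1}\le\beta$, and $[\rho\mathcal D,\beta\partial_\xi]$ is a combination of $W\partial_x$ and $\beta\partial_\xi$ with coefficients in $\mathcal A$.

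By bounded overlap, every finite sum $w=\sum\pm\psi_T'$ is admissible. Hence $E_\rho(\mathrm{Op}(w)u)\lesssim E_\rho(u)$ by (11). Since $E_\rho$ is a quadratic form, averaging over the signs proves the lemma. ∎

The next lemma is the only place where curvature is used.

**Lemma 2.3.** *Let $z_0\in3I\times\mathbb R^n$ and $0<c<1$. Let $h$ be a smooth real function on $\mathbb R^n$ with $\nabla h=-V+O(\delta)$. Let $\mathcal T$ be the set of tubes with $|\xi_T(t_0)|\le2\delta$ and $|h(\xi_T(t_0))|\le\beta$. Then there is a function $S$ as in Lemma 1.1(a) such that*
$$\sum_{T\in\mathcal T}\kappa_T(z_0)\kappa_T(z)\lesssim c^{-n}\langle S(z)/W\rangle^{-2}\qquad\text{for }t\in3I,\ |t-t_0|\ge c\rho/2.$$

*Proof.* Let $x(t;\eta)$ be the position of the ray through $(x_0,\eta)$ at time $t_0$. If $|\eta|\le3\delta$, the frequency of this ray stays in $|\xi|\le4\delta$. We take $\gamma_0$ so small that $|\mathcal E|\le\delta$ in (10). The linearized equations and (1) then give
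$$\partial_\eta x(t;\eta)=(t-t_0)(H_1+O(\delta)).$$
Let $\Sigma=\{\eta:|\eta|\le3\delta,\ h(\eta)=0\}$, and orient $\nu=\nu_1$ so that $\nu\cdot V\ge2c_0$. If $\eta,\eta'\in\Sigma$, then $V\cdot(\eta-\eta')=O(\delta)|\eta-\eta'|$. Since $H_1$ maps $V^\perp$ bijectively onto $\nu^\perp$, the vector $y=x(t;\eta)-x(t;\eta')$ satisfies
$$|y|\gtrsim|t-t_0||\eta-\eta'|,\qquad\nu\cdot y=O(\delta)|y|.\tag{13}$$

Let $\Gamma=\{(t,x(t;\eta)):t\in3I,\ \eta\in\Sigma\}$ and $\Lambda(z)=\nu\cdot(x-tV_1)$. Any two points of $\Gamma$ can be joined by a piece of a ray followed by a segment at constant time. By (13) and $\dot x=V_1+O(\delta)$, the restriction of $\Lambda$ to $\Gamma$ therefore has Lipschitz constant $O(\delta)$. Extend this restriction to a function $\tilde\Lambda$ on $\mathbb R^{1+n}$ with the same Lipschitz constant. Then $S=\Lambda-\tilde\Lambda$ vanishes on $\Gamma$. It satisfies the hypotheses of Lemma 1.1(a), because $(\partial_t+V_2\cdot\nabla_x)\Lambda=\nu\cdot V$.

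For each $T\in\mathcal T$, moving from $\xi_T(t_0)$ parallel to $V$ gives a point $\eta_T\in\Sigma$ with $|\eta_T-\xi_T(t_0)|\lesssim\beta$. Fix $z$. For dyadic $R\ge1$, consider the tubes in $\mathcal T$ for which
$$R\le1+|x_0-x_T(t_0)|/W+|x-x_T(t)|/W<2R.$$
Each contributes $\lesssim R^{-2n-2}$ to the sum. The Lipschitz bound for the flow gives $|x-x(t;\eta_T)|\lesssim RW$ for each of them. Hence there are no such tubes unless $R\gtrsim\langle S(z)/W\rangle$.

By (13), their frequencies $\xi_T(t_0)$ lie in a ball of radius $CR\beta/c$. Their positions $x_T(t_0)$ lie in a ball of radius $2RW$. The points $(x_T(t_0)/W,\xi_T(t_0)/\beta)$ are uniformly separated, so there are $\lesssim c^{-n}R^{2n}$ such tubes. Summing over $R$ proves the lemma. ∎

## 3. Main lemma

For a function on $I\times\mathbb R^n$, where $|I|\le\lambda$, put
$$N_I(u)=\|u(\inf I)\|_2+|I|^{1/2}\|Pu\|_{L^2(I\times\mathbb R^n)}.$$
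The energy inequality and Cauchy–Schwarz give
$$\sup_{t\in I}\|u(t)\|_2\lesssim N_I(u),\qquad N_{I'}(u)\le(1+C|I|/\lambda)N_I(u)\quad\text{for }I'\subset I.\tag{14}$$

**Lemma 3.1.** *Assume (8), and let $8\beta\le c<1$. Let $I_-,I_+\subset I$ be intervals at distance at least $c\rho$ from each other. Suppose $N_I(u)\le1$ and $N_I(v_\pm)\lesssim1$. Then $u=u^-+u^+$, where*
$$N_I(u^-)^2+N_I(u^+)^2\le1+C\gamma,\tag{15}$$
$$\|\Pi u^\mp\cdot\Pi v_\pm\|^2_{L^2(I_\pm\times\mathbb R^n)}\lesssim c^{-n}\beta^{n-1}.\tag{16}$$
*The same holds with the roles of $P_1$ and $P_2$ exchanged.*

*Proof.* The last assertion follows from the symmetry of our hypotheses.

Continue $u$ and $v_\pm$ beyond $I$ as solutions of the homogeneous equations. Then multiply them by a time cutoff adapted to $3I$ and equal to $1$ on $I$. Keeping the same names, and putting $g_\pm=\Pi v_\pm$, we have $E_\rho(u)+E_\rho(g_\pm)\lesssim1$.

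Let $J_\pm\subset3I$ be the $3W$-neighborhood of $I_\pm$, and define
$$m_\pm(T)=\int_{J_\pm\times\mathbb R^n}\kappa_T\big(W^{-1}|g_\pm|^2+W|P_2g_\pm|^2\big)\,dz.$$
If $g_-$ vanishes on $J_-\times\mathbb R^n$, we can take $u^+=u$ and $u^-=0$, and similarly for $g_+$. So assume that all the $m_\pm(T)$ are positive, and put
$$w_\pm(T)=\frac{m_\pm(T)}{m_-(T)+m_+(T)},\qquad u^\pm=\mathrm{Op}\Big(\sum_Tw_\pm(T)\psi_T\Big)u.$$
The two symbols are admissible and nonnegative, sum to $1$, and are annihilated by $\mathcal D$. Apply (12) to $u(\inf I)$ and to $P_1u(t)$. By (11), the commutators contribute at most $C\gamma\rho^{-1/2}\|u\|_{L^2(I\times\mathbb R^n)}\lesssim\gamma$ to $N_I(u^\pm)$. The triangle inequality in $\mathbb R^2$ now gives (15).

We prove (16) on $I_-$; the proof on $I_+$ is the same. Let $t_0$ be within $W$ of $I_-$, so that its distance from $J_+$ is at least $c\rho/2$. Let $h$ be as in Lemma 2.3. Integrate the conclusion of that lemma over $J_+\times\mathbb R^n$ against $W^{-1}|g_+|^2+W|P_2g_+|^2$. By Lemma 1.1(a) and $W\le\rho$,
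$$\sum_{T\in\mathcal T}\kappa_T(z_0)m_+(T)\lesssim c^{-n}.$$
Applying this to $h-k\beta$ for each $k\in\mathbb Z$ yields
$$\sum_{T:\,|\xi_T(t_0)|\le2\delta}\langle h(\xi_T(t_0))/\beta\rangle^{-2}\kappa_T(z_0)m_+(T)\lesssim c^{-n}.\tag{17}$$

Put $\ell=\beta^{-1}$. Fix a nonzero Schwartz function $\phi$, supported in $|t|\le1$, whose spatial Fourier transform is supported in $|\xi|\le1$. Let $\phi_{z_0}(z)=\phi((z-z_0)/\ell)$. With $f_T$ as in Lemma 2.2, write
$$F_T=\widehat{\phi_{z_0}f_T},\qquad G=\widehat{\phi_{z_0}g_-}.$$
We have $\Pi u^+=\sum_Tw_+(T)f_T$, and it suffices to estimate finite partial sums uniformly. Since $\int|\phi_{z_0}(z)|^4dz_0=C\ell^{n+1}$, Plancherel's theorem bounds the left side of (16) by
$$C\ell^{-n-1}\int_{\operatorname{dist}(t_0,I_-)\le\ell}\Big\|\sum_Tw_+(T)\,F_T*G\Big\|_2^2\,dz_0.\tag{18}$$

Fix $z_0$. Each $F_T$ is supported where $|\xi-\xi_T(t_0)|\le C\beta$, and it vanishes unless $|\xi_T(t_0)|\le2\delta$. Let $\omega_j(\zeta)=\langle(\tau+a_j(z_0,\xi))/\beta\rangle^2$. For fixed $\zeta=(\tau,\xi)$, put
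$$h(\xi')=\tau+a_1(z_0,\xi')+a_2(z_0,\xi-\xi').$$
By (1), $\nabla h=-V+O(\delta)$. Integrating first in $\tau'$, we find
$$\int_{|\xi'-\xi_T(t_0)|\le C\beta}\frac{d\zeta'}{\omega_1(\zeta')\,\omega_2(\zeta-\zeta')}\lesssim\beta^{n+1}\langle h(\xi_T(t_0))/\beta\rangle^{-2}.$$
Cauchy–Schwarz in $(T,\zeta')$ and (17) therefore give
$$\Big|\sum_Tw_+(T)F_T*G(\zeta)\Big|^2\lesssim c^{-n}\beta^{n+1}\sum_T\frac{w_+(T)^2}{\kappa_T(z_0)m_+(T)}\big(\omega_1|F_T|^2\big)*\big(\omega_2|G|^2\big)(\zeta).\tag{19}$$

Choose a bounded cutoff $\eta(t)$, supported in $J_-$, equal to $1$ within $2W$ of $I_-$, and with $|\eta'|\lesssim W^{-1}$. Put
$$f_T'=\kappa_T^{-1}f_T,\qquad g_T'=\eta\,\kappa_T^{1/2}g_-.$$
By (3) and (4), $E_W(g'_T)\lesssim m_-(T)$. Since $\ell\le W$, the functions $\phi_{z_0}\kappa_T/\kappa_T(z_0)$ and $\phi_{z_0}(\kappa_T/\kappa_T(z_0))^{-1/2}$ are $\ell$-windows at $z_0$, uniformly in $T$. Thus (7) gives
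$$\int\omega_1|F_T|^2\lesssim\ell\,\kappa_T(z_0)^2E_\ell(f_T';z_0),\qquad\int\omega_2|G|^2\lesssim\ell\,\kappa_T(z_0)^{-1}E_\ell(g_T';z_0).$$
When (19) is integrated in $\zeta$, the powers of $\kappa_T(z_0)$ cancel. Lemma 1.2 then bounds (18) by
$$Cc^{-n}\beta^{n-1}\sum_T\frac{w_+(T)^2\,m_-(T)}{m_+(T)}\,E_\rho(f_T').$$
The fraction equals $w_+(T)w_-(T)\le1$, so (16) follows from Lemma 2.2. ∎

## 4. Proof of the upper bounds

Fix $0<\theta\le1$, and put
$$L=\lambda\theta^{(2-s)/s}.$$
For functions on $I\times\mathbb R^n$ define
$$\|F\|_{X(I)}=\inf\big\{\theta^2\|F_1\|_1+\theta^{-(n-1)/2}\|F_2\|_2:\ F=F_1+F_2\big\}.$$
This is a norm, and it is monotone in $|F|$. The constants below are independent of $\theta$.

**Lemma 4.1.** *If $|I|\le L$, then $\|\Pi u\cdot\Pi v\|_{X(I)}\lesssim N_I(u)N_I(v)$.*

*Proof.* Let $A(\rho)$ be the best constant for intervals of length $\rho$. Taking $F_2=0$ gives $A(\rho)\lesssim\theta^2\rho$. Suppose that
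$$\varepsilon=\varepsilon(\rho)=\max\{(\theta^2\rho)^{-1},\ \rho/L\}\le\varepsilon_0,$$
where $\varepsilon_0$ is a small constant. We claim that
$$A(\rho)\le\big(1+C\varepsilon^{1/(8n)}\big)\sup_{\rho/3\le\rho'\le2\rho/3}A(\rho')+C\varepsilon^{1/(8n)}.\tag{20}$$

Put
$$\beta=\theta\varepsilon^{1/4},\qquad\gamma=\varepsilon^{1/2},\qquad K=\lceil\varepsilon^{-1/(8n)}\rceil,\qquad c=1/(3K).$$
Then $(\beta^2\rho)^{-1}\le\gamma$ and $(\rho/\lambda)^s\beta^{s-2}=(\rho/L)^s\varepsilon^{(s-2)/4}\le\gamma$. So (8) holds, and $8\beta\le c$, provided $\varepsilon_0$ is small enough.

Let $|I|=\rho$, $N_I(u)=N_I(v)=1$ and $F=\Pi u\cdot\Pi v$. Divide the middle third of $I$ into $K$ equal intervals $J$. Since $(K-1)|F|\le\sum_J1_{I\setminus J}|F|$, one of them satisfies
$$\|F\|_{X(I)}\le\frac K{K-1}\big(\|F\|_{X(I_-)}+\|F\|_{X(I_+)}\big),$$
where $I_\pm$ are the components of $I\setminus J$. Their lengths lie in $[\rho/3,2\rho/3]$, and their distance is $c\rho$.

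Apply Lemma 3.1 with $v_\pm=v$ to obtain $u^\pm$. Apply it again, with the roles exchanged, to divide $v=v^-+v^+$ relative to the pair $u^\pm$. On $I_\pm$ write
$$F=\Pi u^\pm\,\Pi v^\pm+\Pi u^\mp\,\Pi v+\Pi u^\pm\,\Pi v^\mp.$$
By (16), the last two terms have $X(I_\pm)$ norm $\lesssim c^{-n/2}(\beta/\theta)^{(n-1)/2}\lesssim\varepsilon^{1/16}$. The first has norm at most $A(|I_\pm|)N_{I_\pm}(u^\pm)N_{I_\pm}(v^\pm)$. By (14), (15) and Cauchy–Schwarz,
$$\sum_\pm N_{I_\pm}(u^\pm)N_{I_\pm}(v^\pm)\le1+C\varepsilon^{1/2}.$$
This proves (20).

Starting from any $\rho\le\varepsilon_0L$, iterate (20) until the length falls below $\varepsilon_0^{-1}\theta^{-2}$, where $A\lesssim1$. The lengths $\rho_k$ at which (20) is used decrease geometrically and lie between $\theta^{-2}$ and $L$. Hence $\sum_k\varepsilon(\rho_k)^{1/(8n)}\lesssim1$, and so $A(\rho)\lesssim1$. Intervals of length between $\varepsilon_0L$ and $L$ are handled by subdivision and (14). ∎

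**Lemma 4.2.** *Suppose that $E_\lambda(f),E_\lambda(g)\le1$, and that $f$ and $g$ have spatial Fourier support in $|\xi|\le\delta/4$. Then*
$$\|fg\|_{L^\infty}+\|fg\|_{L^{p_s,\infty}}\lesssim1.$$

*Proof.* The $L^\infty$ bound follows from (5) and Bernstein's inequality. We claim that for each $0<\theta\le1$ there is a decomposition
$$fg=F_1+F_2,\qquad\|F_1\|_1\lesssim\theta^{-2}\lambda/L=\theta^{-1-2/s},\qquad\|F_2\|_2^2\lesssim\theta^{n-1}.\tag{21}$$
If $L\le\theta^{-2}$, take $F_1=fg$, whose $L^1$ norm is at most $\lambda$.

Otherwise tile $\mathbb R^{1+n}$ by cubes $Q$ of side $L$. Choose functions $\phi_Q$ with $|\phi_Q|\ge1$ on $Q$ and spatial Fourier support in $|\xi|\le\delta/4$, such that $\phi_Q$ is an $L$-window at every point of $Q$. Put
$$\alpha_Q^2=E_L(\phi_Qf),\qquad\tilde\alpha_Q^2=E_L(\phi_Qg).$$
Average (6) over $z_0\in Q$ and sum over $Q$. Using $E_L\le(\lambda/L)E_\lambda$ for the first bound and Lemma 1.2 for the second, we get
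$$\sum_Q(\alpha_Q^2+\tilde\alpha_Q^2)\lesssim\lambda/L,\qquad\sum_Q\alpha_Q^2\tilde\alpha_Q^2\lesssim1.$$
The operator $\Pi$ fixes $\phi_Qf$ and $\phi_Qg$. By (5) and Lemma 4.1, $1_Qfg$ is therefore the sum of two functions supported in $Q$, one with $L^1$ norm $\lesssim\theta^{-2}\alpha_Q\tilde\alpha_Q$ and one with $L^2$ norm $\lesssim\theta^{(n-1)/2}\alpha_Q\tilde\alpha_Q$. Summation over the disjoint cubes gives (21).

By (21) and Chebyshev's inequality,
$$|\{|fg|>\theta^{n+2/s}\}|\lesssim\theta^{-n-1-4/s}=(\theta^{n+2/s})^{-p_s}.$$
Together with the $L^\infty$ bound, this proves the lemma. ∎

*Proof of Theorem 2.* Normalize the two factors in the product on the right to be $1$. The case $p=1$ is Cauchy–Schwarz, and $\mu(p)$ is affine in $1/p$ on each side of $p_s$. So it suffices to prove the $L^{p_s,\infty}$ and $L^\infty$ estimates.

By compactness and partitions of unity, it is enough to fix $(z_0,\zeta_1,\zeta_2)\in\Omega\times Z_1\times Z_2$ and estimate $U_1U_2$, where
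$$U_j=\vartheta_j(D/\lambda)(\varphi u_j).$$
Here $\varphi$ and $\vartheta_j$ are arbitrary smooth cutoffs supported sufficiently near $z_0$ and $\zeta_j$. The part of $\varphi u_j$ whose rescaled frequency lies outside a neighborhood of $Z_j$ is negligible, since it decreases rapidly with $\lambda$ in every Sobolev norm. After a translation and a modulation of each $u_j$, we may assume $z_0=\zeta_1=\zeta_2=0$.

If $q$ is a $C^s$ symbol, the kernel of $q(z,D/\lambda)$ decays rapidly at scale $\lambda^{-1}$ and has Lipschitz dependence on the base point, as in (3). By Schur's test these operators are bounded on $L^2$. Composing two of them, or composing one with $\varphi$, multiplies the symbols up to an error of norm $\lesssim\lambda^{-1}$.

Suppose first that $q_j(0,0)\ne0$ for some $j$. Then $\vartheta_j\varphi/q_j$ is a $C^s$ symbol, so $\|U_j\|_2\lesssim\lambda^{-1}$. Bernstein's inequality gives, for every $p$,
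$$\|U_1U_2\|_p\le\|U_1\|_{2p}\|U_2\|_{2p}\lesssim\lambda^{n-(n+1)/p}.$$

Otherwise rotate coordinates so that $\partial_\tau q_j(0,0)\ne0$ for both $j$. By the implicit function theorem, near the origin
$$q_j=d_j(z,\zeta)\big(\tau+a_j^0(z,\xi)\big),\qquad d_j\ne0,\qquad a_j^0(0,0)=0,$$
where $d_j$, $a_j^0$ and all their frequency derivatives are $C^s$ in $z$. Put $V_j=\partial_\xi a_j^0(0,0)$ and $H_j=\partial_\xi^2a_j^0(0,0)$.

We have $Y_j^\perp=\{\tau=-V_j\cdot\xi\}$, and on this hyperplane the Hessian of $q_j$ is the form $d_j(0,0)\,H_j\xi\cdot\xi$. The two hypotheses of the theorem thus say that $V=V_2-V_1\neq0$ and that each $H_j$ is nondegenerate on $V^\perp$.

Let $\chi_0$ denote a cutoff equal to $1$ on the ball of radius $4$ and supported in the ball of radius $5$. Define $b_j$ by
$$b_j(\lambda z,\xi)=\chi_0(\xi/\delta)\Big[a_j^0(0,\xi)-V_j\cdot\xi+\chi_0(z/\delta^2)\big(a_j^0(z,\xi)-a_j^0(0,\xi)\big)\Big].$$
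Then (2) holds, and (1) holds with constants independent of $\delta$. Fix $\delta$ as in Section 1. If $\varphi$ is supported in $|z|\le\delta^2$ and $\vartheta_j$ in $|\zeta|\le\delta/4$, then
$$\big(\tau+a_j(\lambda z,\xi)\big)\vartheta_j\varphi=(\vartheta_j\varphi/d_j)\,q_j.$$
The composition rule and the bound for $B_j-B_j^*$ now show that
$$f(z)=\lambda^{-n/2}U_1(z/\lambda),\qquad g(z)=\lambda^{-n/2}U_2(z/\lambda)$$
satisfy $E_\lambda(f)+E_\lambda(g)\lesssim1$. Lemma 4.2 and rescaling bound $U_1U_2$ by $C\lambda^{n-(n+1)/p_s}$ in $L^{p_s,\infty}$ and by $C\lambda^n$ in $L^\infty$. ∎

*Proof of the estimates in Theorem 1.* Take $Z_j=\operatorname{supp}\chi_j$. Let $q_1=q_2$ be $\mathbf g^{\alpha\beta}\zeta_\alpha\zeta_\beta$ times a cutoff equal to $1$ near $Z_1\cup Z_2$. Two independent null covectors span a plane of signature $(1,1)$. The space $Y_1^\perp\cap Y_2^\perp$ is the $\mathbf g$-orthogonal complement of this plane, and $\mathbf g$ is definite there. So Theorem 2 applies.

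Since $\mathbf g$ is Lipschitz, an integration by parts in the kernel shows that $[\mathbf g^{\alpha\beta},\chi_1(D/\lambda)]\partial_\alpha$ is bounded on $L^2$ uniformly in $\lambda$. Hence $u_1=\chi_1(D/\lambda)u$ satisfies
$$\|u_1\|_2+\lambda\|q_1(z,D/\lambda)u_1\|_2=\|u_1\|_2+\lambda^{-1}\|\Box u_1\|_2\lesssim\lambda^{-1}\|u\|_{\mathbf g}.$$
The same holds for $u_2=\chi_2(D/\lambda)v$, and the estimates follow. ∎

## 5. Examples and further remarks

We complete the proof of Theorem 1 by showing that both expressions in $\mu(p)$ are necessary. Write $x=(x_1,y)$ with $y\in\mathbb R^{n-1}$. Let $\chi_1$ and $\chi_2$ equal $1$ near $(1,1,0)$ and $(1,-1,0)$ respectively. Let $\Omega=\{|z|\le1/8\}$, and let $\varphi$ be a cutoff supported in $|z|<1/2$ and equal to $1$ near $\Omega$.

For the flat metric, take free waves $U_\pm$ with Schwartz data and $U_\pm(0)\ne0$, whose Fourier supports are close to $(1,\pm1,0)$. Put $u=\varphi\,U_+(\lambda\,\cdot)$ and $v=\varphi\,U_-(\lambda\,\cdot)$. The multipliers change these functions only by rapidly decreasing errors, and
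$$\|u\|_{\mathbf g}\|v\|_{\mathbf g}\lesssim\lambda^{2-n},\qquad\|uv\|_{L^p(\Omega)}\gtrsim\lambda^{-(n+1)/p}.$$
This gives the first expression.

For the second, take a time independent $C^s$ metric such that
$$\Box=(1-|y|^s)\partial_t^2-\Delta_x\qquad\text{for }|y|\le1/2.$$
Let $\Phi>0$ be the ground state of $-\Delta+|y|^s$ on $\mathbb R^{n-1}$, with eigenvalue $\epsilon$. Both $\Phi$ and $\nabla\Phi$ are bounded and decay exponentially. For large $\lambda$ put
$$\sigma=\frac2{s+2},\qquad k=(\lambda^2-\epsilon\lambda^{2\sigma})^{1/2},\qquad u_\pm=\varphi(z)\,e^{i(\lambda t\pm kx_1)}\Phi(\lambda^\sigma y).$$
Since $2-s\sigma=2\sigma$, we have $\Box u_\pm=0$ near $\Omega$. Also
$$\|u_+\|_{\mathbf g}\|u_-\|_{\mathbf g}\lesssim\lambda^{2-\sigma(n-1)},\qquad\|u_+u_-\|_{L^p(\Omega)}\gtrsim\lambda^{-\sigma(n-1)/p}.$$
Because $|k-\lambda|\lesssim\lambda^\sigma$ and $\chi_1(1,1,0)=1$,
$$\|(1-\chi_1(D/\lambda))u_+\|_{2p}\lesssim\lambda^{-1}\big\|\nabla\big(e^{-i\lambda(t+x_1)}u_+\big)\big\|_{2p}\lesssim\lambda^{\sigma-1}\lambda^{-\sigma(n-1)/(2p)}.$$
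The same holds for $u_-$ and $\chi_2$. Since $\sigma<1$, the lower bound for the product persists after the multipliers are applied. Any valid exponent is therefore at least $\sigma(n-1)(1-1/p)$, which is the second expression. ∎

*Further remarks.* 1. The $L^1$, $L^{p_s,\infty}$ and $L^\infty$ bounds together give the strong estimate at $p_s$ with an additional factor $(\log(2+\lambda))^{1/p_s}$.

2. Theorem 2 applies to $q_j=\mathbf g^{\alpha\beta}\zeta_\alpha\zeta_\beta-1$ for a Riemannian $C^s$ metric in dimension $n+1$, provided $Z_1$ is disjoint from $\pm Z_2$. It then bounds products of transversal quasimodes of the Laplacian. The threshold $p_s$ is again sharp, since $e^{ikt}\Phi(\lambda^\sigma y)$ and $e^{ikx_1}\Phi(\lambda^\sigma y)$ both solve $\Delta_zu+\lambda^2(1-|y|^s)u=0$.

3. Theorem 2 also applies to the semiclassical Schrödinger symbol $\tau+\mathbf g^{ij}(z)\xi_i\xi_j+U(z)$, with $\mathbf g$ positive definite and $\mathbf g,U\in C^s$ real, when the spatial frequencies of the two waves are separated.

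## References

[B] I. Bejenaru, Optimal bilinear restriction estimates for general hypersurfaces and the role of the shape operator, *Int. Math. Res. Not.* (2017); arXiv:1601.01000.

[C] T. Candy, Multi-scale bilinear restriction estimates for general phases, *Math. Ann.* **375** (2019).

[KRT] S. Klainerman, I. Rodnianski and T. Tao, A physical space approach to wave equation bilinear estimates, *J. Anal. Math.* **87** (2002).

[KST] H. Koch, H. Smith and D. Tataru, Sharp $L^p$ bounds on spectral clusters for Lipschitz metrics, *Amer. J. Math.* **136** (2014).

[L] S. Lee, Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces, *J. Funct. Anal.* **241** (2006).

[PV] F. Planchon and L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* **42** (2009).

[RS] J. Rozendaal and R. Schippa, Local smoothing for rough wave equations, arXiv:2608.01440.

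[ST] R. Schippa and D. Tataru, Wave packet decompositions and sharp bilinear estimates for rough Hamiltonian flows, arXiv:2509.23551.

[SS] H. Smith and C. Sogge, On Strichartz and eigenfunction estimates for low regularity metrics, *Math. Res. Lett.* **1** (1994).

[T1] T. Tao, Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates, *Math. Z.* **238** (2001).

[T2] T. Tao, A sharp bilinear restriction estimate for paraboloids, *Geom. Funct. Anal.* **13** (2003).

[Ta] D. Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III, *J. Amer. Math. Soc.* **15** (2002).

[W] T. Wolff, A sharp bilinear cone restriction estimate, *Ann. of Math.* **153** (2001).

[Z] M. Zworski, *Semiclassical Analysis*, Grad. Stud. Math. **138**, Amer. Math. Soc., 2012.
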